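# Exponentially stable dissipative solitons sustained by higher-order effects in metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the envelope equation of a metamaterial with third and fourth order dispersion, quintic nonlinearity, self steepening and second order nonlinear dispersion. Variational and numerical calculations have suggested that these effects can combine to give a stable dissipative soliton. We prove that, on an open set of coefficients, the equation has a dissipative soliton that attracts all nearby inputs exponentially, up to a constant phase and delay. The medium must have net linear loss, and the energy is supplied by the nonlinear dispersion. For an explicit family of media we find the exact threshold between stability and instability.

## I. Introduction

The dispersion and nonlinear response of a metamaterial depend on the geometry of its meta-atoms. The envelope equation for a short pulse therefore contains higher-order terms whose sizes and signs can be designed [1, 2]. These are third and fourth order dispersion (TOD, FOD), quintic nonlinearity (QN), self steepening (SS) and second order nonlinear dispersion (SOND).

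Lossless equations of this type have exact solitary waves [3, 4]. A solitary wave that resonates with the linear spectrum is called an embedded soliton, and isolated ones in conservative systems are typically only semi-stable [5]. Yang [6] used perturbation theory to find a stable family for a lossless third order equation. Pelinovsky and Yang [7] traced its linear stability to a resonance pole in the left half-plane.

A dissipative soliton (DS) must also balance gain against loss. Stable examples usually draw their energy from a term included for that purpose, such as nonlinear gain [8, 9], anti-diffusion [10] or a parametric drive [11].

Ali, Ullah and Lakshmanan [12] proposed that the five higher-order effects can stabilize a DS when the only explicit gain or loss is linear and frequency independent. Their evidence was a variational approximation and a simulation for one balanced set of coefficients. We know of no proof of stability for a DS of their model. Here we prove nonlinear exponential stability on an open set of coefficients, with all five effects present. We also show that net linear gain, which was assumed in Ref. [12], rules out stability.

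We borrow the idea of following a resonance pole from Ref. [7] and from Pego and Weinstein [13]. The new steps are an exact determination of the sign of an exponentially small pole, and the proof that weak loss then turns the embedded soliton into an attractor.

Section II sets up the model and its linearization. Section III states and proves the theorem, adding the effects in turn, and Section IV concludes.

## II. Theoretical Analysis

The model of Ref. [12] is

$$A_z=i\sum_{m=2}^4\frac{i^m\beta_m}{m!}\partial_t^mA+i\gamma|A|^2A-i\gamma\xi|A|^4A-\gamma\sigma_1\partial_t(|A|^2A)-i\gamma\sigma_2\partial_t^2(|A|^2A)+g_lA. \tag{1}$$

The coefficients $\beta_3,\beta_4,\xi,\sigma_1,\sigma_2$ measure TOD, FOD, QN, SS and SOND, and $g_l$ is gain minus loss. We take $\beta_2=-1$ and $\gamma=1$.

A DS is a nonzero solution $e^{i\theta z}\Psi(t-c_0z)$ for $g_l\neq0$, with $\Psi$ smooth and exponentially decaying together with its derivatives. It is *exponentially stable with rate* $\nu_0>0$ if every input close enough to $\Psi$ in $H^4(\mathbb R)$ gives a global solution and constants $\theta_1,t_1$ such that

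$$\|A(z)-e^{i(\theta z+\theta_1)}\Psi(\cdot-c_0z-t_1)\|_{H^4}\le Ce^{-\nu_0z}\|A(0)-\Psi\|_{H^4}. \tag{2}$$

**Proposition.** *If $g_l>0$, every DS is linearly unstable. If $\sigma_2=0$, there is no DS.*

*Proof.* Broad wave packets placed far from the pulse are approximate eigenfunctions of the linearization, with growth rate $g_l$. This gives the first claim. The energy $E=\int|A|^2dt$ obeys

$$E_z=2g_lE+2\sigma_2\,\mathrm{Im}\int\bar A_{tt}|A|^2A\,dt, \tag{3}$$

and $E$ is constant for a DS. This gives the second. ∎

A stable DS thus needs $g_l<0$ and $\sigma_2\ne0$. In particular, none exists at the value $g_l=0.05$ used in Ref. [12].

We work with a family of media labelled by $p,\delta,\varepsilon$. Put $\ell=6+14\delta$, $n=2+(10p-18)\delta$ and

$$\beta_3=-\frac{6+24\delta}{\ell},\quad \beta_4=-\frac{24\delta}{\ell},\quad \sigma_1=\frac{2+2p\delta}{n},\quad \sigma_2=\frac{p\delta}{n},\quad \xi=\frac{12(p-2)\delta\ell}{n^2},\quad g_l=-\frac{\varepsilon}{\ell}. \tag{4}$$

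For small $\delta$, TOD and SS are of order one and the other effects are weak, as in the balanced example of Ref. [12]. The parameter $p$ is $8\sigma_2\beta_3/(\sigma_1\beta_4)+O(\delta)$.

Set $z=\ell Z$, $t=(4+6\delta)Z-x$, $U=\sqrt{\ell/n}\,e^{i[x-(2+2\delta)Z]}A$ and $D=-i\partial_x$. Then Eq. (1) becomes

$$iU_Z=F(U)-i\varepsilon U,\qquad F(U)=d(D)U-N(D)(|U|^2U)-q|U|^4U, \tag{5}$$

where

$$d(k)=k(1+\delta k)(1+k^2),\qquad N(k)=2k+\delta[pk^2+9(p-2)],\qquad q=-12\delta(p-2).$$

To check this, expand $d$ and $N$ about $k=1$. Equivalently,

$$F(U)=D(1+\delta D)\big[(D^2+1)U-2|U|^2U\big]-\delta(p-2)\big[(D^2+9)(|U|^2U)-12|U|^4U\big].$$

Write $s=\operatorname{sech}x$ and $T=\tanh x$. Both brackets vanish at $U=s$, so $s$ is an exact soliton for $\varepsilon=0$. Exact pulses of this kind are not new; see Ref. [4].

Let $F'$ be the real-linear derivative of $F$ at $s$, and let $\chi=(xs)'$. Differentiating $F(\eta\operatorname{sech}\eta x)$ at $\eta=1$ and $F(e^{i\eta x}s)$ at $\eta=0$ gives

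$$\begin{aligned}F'\chi&=2\delta s-2Ds-2\delta(20-9p)s^3,\\ F'(ixs)&=-2s-2\delta Ds+4s^3+\delta(8-2p)D(s^3).\end{aligned} \tag{6}$$

The linearization about $s$ at $\varepsilon=0$ is

$$\mathcal L=-iF'=-id(D)+W,\qquad Ww=iN(D)[s^2(2w+\bar w)]+iqs^4(3w+2\bar w).$$

It annihilates $\phi_1=is$ and $\phi_2=s'=iDs$. We use the pairing $\langle f,g\rangle=\mathrm{Re}\int f\bar g\,dx$.

For a complex spectral parameter $\zeta$ we complexify by treating $w$ and $\bar w$ as independent components. Formulas are written for the first component. Those for the second follow by conjugation, with $\zeta$ replaced by $\bar\zeta$.

For $\mathrm{Re}\,\zeta>0$, put $G_\zeta=(\zeta+id(D))^{-1}$ and $K_\zeta=G_\zeta W$. By residues, $D^jG_\zeta$ for $j\le3$ is convolution with

$$\pm\sum\frac{k^je^{ikx}}{d'(k)},\qquad \pm x>0. \tag{7}$$

The sum is over the roots of $d(k)=i\zeta$ with $\pm\mathrm{Im}\,k>0$. We let $N(D)$ act on this kernel, so that $K_\zeta$ is an integral operator on bounded functions.

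For small $\zeta$ and $\delta$, the roots lie near $0$, $i$, $-i$ and $-1/\delta$. The first two contribute for $x>0$ and the last two for $x<0$. With this assignment, Eq. (7) continues analytically to a disc $|\zeta|\le\rho$ independent of $\delta$. We take $\rho$ so small that the kernels are $O(e^{|x|/8})$.

Then $K_\zeta$ is compact on the space $X$ of continuous functions with norm $\sup e^{-|x|/4}|y|$. The root near $-1/\delta$ contributes $O(\delta)$ to $K_\zeta$. Hence $K_\zeta$ converges in norm as $\delta\to0$, uniformly for $|\zeta|\le\rho$ and $2\le p\le8/3$.

We call $y$ an *outgoing* solution of $(\zeta-\mathcal L)y=f$ if $y-K_\zeta y=G_\zeta f$. For $\zeta=0$ and exponentially decaying $f$, this means

$$y=c_++o(1)\quad(x\to+\infty),\qquad y=c_-e^{-ix/\delta}+o(1)\quad(x\to-\infty). \tag{8}$$

To remove the symmetry modes, let $\mathrm P(f)$ be the problem of finding $y\in X$ and scalars $\alpha_1,\alpha_2$, given $h\in X$, such that

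$$y-K_\zeta y-G_\zeta(\alpha_1\phi_1+\alpha_2f)=h,\qquad\langle y,\phi_1\rangle=\langle y,\phi_2\rangle=0. \tag{9}$$

We use it for $f=s$ and $f=\phi_2$. It is Fredholm of index zero. When $\mathrm P(s)$ is invertible, let $m(\zeta)$ be the value of $\alpha_2$ for $h=G_\zeta\phi_2$. Comparing the two problems shows that $\mathrm P(\phi_2)$ is then invertible exactly when $m(\zeta)\ne0$.

## III. Results and Discussion

**Theorem.** *Fix $p\in[2,8/3)$ with $p\ne20/9$. For each sufficiently small $\delta>0$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, Eq. (1) with the coefficients (4) has a DS. In the variables of Eq. (5) it is $U=e^{i\lambda Z}\Phi(x-cZ)$, with*

$$|\lambda|+|c|\le C\varepsilon,\qquad|\Phi(x)-\operatorname{sech}x|\le C\varepsilon e^{-\nu\varepsilon|x|}, \tag{10}$$

*where $C,\nu>0$ depend only on $p$ and $\delta$.*

*(a) If $p>20/9$, this DS is exponentially stable with rate $|g_l|/2$. Moreover, Eq. (1) has an exponentially stable DS for all $(\beta_3,\beta_4,\sigma_1,\sigma_2,\xi,g_l)$ in a neighbourhood of the point (4) in $\mathbb R^6$.*

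*(b) If $p<20/9$, its linearization has an eigenvalue with positive real part.*

### A. Impact of self steepening and third order dispersion

At $\delta=0$, Eq. (5) without loss is a complex modified KdV equation. For $y=u+iv$, the eigenvalue problem separates into

$$\zeta u+(L_+u)'=0,\qquad\zeta v+(L_-v)'=0,\qquad L_+=-\partial_x^2+1-6s^2,\quad L_-=-\partial_x^2+1-2s^2.$$

Here $L_+s'=0$, $L_-s=0$ and $L_-\ge0$. Outgoing solutions now decay as $x\to-\infty$.

**Lemma 1.** *Let $\delta=0$.*

*(a) For $\mathrm{Re}\,\zeta\ge0$ and $\zeta\neq0$, the equation $y=K_\zeta y$ has no nonzero bounded solution. On the imaginary axis, $K_\zeta$ is the limit from the right.*

*(b) $\mathrm P(s)$ is invertible at $\zeta=0$, and $m(\zeta)=-\zeta/4+O(\zeta^2)$.*

*Proof.* (a) Let $r$ be the unique root of $r^3-r=\zeta$ with positive real part. Substitution shows that the solutions $u$ decaying at $-\infty$ are the multiples of $\partial_x[e^{rx}(r^2+1-2rT)]$; compare Ref. [13]. At $+\infty$ this function behaves as $r(r-1)^2e^{rx}$. It is unbounded unless $r=1$, which means $\zeta=0$. So $u=0$.

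Put $Y=L_-v$. Then

$$\mathrm{Re}(\zeta v\bar Y)+\tfrac12(|Y|^2)'=0.$$

If $\mathrm{Re}\,\zeta>0$, then $v$ decays at both ends. Integration gives $\int v\bar Y=0$, so $Y=0$ and $v=0$.

If $\zeta=i\Omega$, the same identity says that $\tfrac12|Y|^2+\Omega\,\mathrm{Im}(v\bar v')$ is constant, and the constant is zero at $-\infty$. At $+\infty$ we have $v=be^{ikx}+o(1)$ with $\Omega=-k(1+k^2)$. The constant therefore equals $|b|^2(1+k^2)[\tfrac12(1+k^2)+k^2]$. Hence $b=0$, and $v$ decays exponentially at both ends.

We now apply a virial identity to $Y$, as Martel does for the generalized KdV equation [14]. Multiply $\zeta Y+L_-Y'=0$ by $x\bar Y$, integrate and take the real part:

$$2\int|Y'|^2+\int\bar YL_-Y+4\int xTs^2|Y|^2=0.$$

All three terms are nonnegative, so $Y=0$ and $v=0$.

(b) At $\zeta=0$, the homogeneous problem reads $(L_+u)'=\alpha_2s$ and $L_-v=\alpha_1\int_{-\infty}^xs$. Integrating each equation against $s$ gives $\alpha_1=\alpha_2=0$. Decay at $-\infty$ then puts $y$ in the span of $\phi_1,\phi_2$, so $y=0$.

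For $h=G_\zeta\phi_2$ we have $\zeta u+(L_+u)'=s'+ms$. Integrating against $s$ gives $2m=\zeta\int us$. At $\zeta=0$ we have $u=-\chi/2$, because $L_+\chi=-2s$. Finally, $\int\chi s=1$. ∎

We now fix $\rho$ so small that, for $\delta=0$, $\mathrm P(s)$ is invertible on $|\zeta|\le\rho$ and $m$ vanishes there only at zero. By norm convergence and Hurwitz's theorem, for small $\delta>0$ the function $m$ has exactly one zero $\kappa$ in the disc. It is real and tends to zero with $\delta$. Since $m$ decreases near the origin,

$$\operatorname{sign}\kappa=\operatorname{sign}m(0). \tag{11}$$

### B. Influence of fourth order dispersion

FOD is a singular perturbation. It creates an edge of the continuous spectrum at wavenumbers of order $1/\delta$. We show that no instability arises there or anywhere else outside the disc.

To allow for a moving frame, put $\tilde d(k)=d(k)+\lambda-ck$. In this subsection and in Sec. III D, $G_\zeta$ and $K_\zeta$ are formed with $\tilde d$.

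**Lemma 2.** *Fix $p\in[2,8/3)$. There is $C$ such that, for all small $\delta>0$, all $|\lambda|,|c|\le\delta$, and all $\zeta$ with $\mathrm{Re}\,\zeta>0$ and $|\zeta|\ge\rho$,*

$$\|w\|_\infty\le C\|w-K_\zeta w\|_\infty .$$

*Proof.* Suppose not. Then there is a sequence with $\delta\to0$, $\|w\|_\infty=1$ and $\|w-K_\zeta w\|_\infty\to0$. We pass to subsequences freely.

*Bounded $\zeta$.* The large root contributes $O(\delta)$ to the kernel of $K_\zeta$. The contribution of the other three is uniformly bounded and converges locally uniformly to the kernel for $\delta=0$. Two of these roots can collide only away from the real axis, and a contour integral then controls their sum.

So $w$ converges locally uniformly to a bounded solution of the limiting equation, which vanishes by Lemma 1(a). Then $\int s^2|w|\to0$, and hence $\|K_\zeta w\|_\infty\to0$. This is a contradiction.

*Unbounded $\zeta$.* All roots now tend to infinity. The polynomial $\tilde d'$ has one real zero $k_*\sim-3/(4\delta)$ and two zeros near $\pm i/\sqrt3$. For $|k|\ge2$ it follows that $|\tilde d'(k)|\ge C^{-1}\delta|k|^2|k-k_*|$, and so

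$$\frac{|N(k)|+|q|}{|\tilde d'(k)|}\le C\Big(\frac1{|k|}+\frac1{|k-k_*|}\Big).$$

Thus $\|K_\zeta\|\to0$ unless some root stays at a bounded distance from $k_*$. Suppose this happens for the first component. Then $i\zeta\sim\tilde d(k_*)$, which is of order $-\delta^{-3}$. The roots for the second component are therefore far from $k_*$, and that component tends to zero uniformly.

Exactly two roots $k_*+a_\pm$ are close to $k_*$. They satisfy $\mathrm{Im}\,a_+>0>\mathrm{Im}\,a_-$ and $a_\pm\to\pm a$. Write

$$\tilde d(k)-i\zeta=(k-k_*-a_+)(k-k_*-a_-)J(k).$$

At bounded distance from $k_*$ we have $J\sim9/(8\delta)$, $2N/J\to p-8/3$ and $q/J\to0$. The derivatives of $N/J$ and $q/J$ are $O(\delta)$. Giving each of these two functions a common value at the two roots thus changes the kernel by $O(\delta)$, even if $a_+-a_-\to0$.

Consequently the first component is $e^{ik_*x}y+o(1)$ uniformly, where $y$ is the decaying solution of

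$$(D-a_+)(D-a_-)y=f,\qquad f=-(\tfrac83-p)s^2y+o(1)s^2 .$$

It satisfies

$$(D-a_+)y=-i\int_x^\infty e^{ia_-(x-x')}f\,dx',\qquad(D-a_-)y=i\int_{-\infty}^xe^{ia_+(x-x')}f\,dx'. \tag{12}$$

Hence $y$ converges locally uniformly to a bounded solution of

$$-y''+(\tfrac83-p)s^2y=a^2y,\qquad (D\mp a)y\to0\quad(x\to\pm\infty).$$

The potential is positive, and this forces the limit to vanish in each of three cases.

- If $\mathrm{Im}\,a>0$, a nonzero limit would make $a^2\notin[0,\infty)$ an eigenvalue of a nonnegative operator.
- If $a$ is real and nonzero, the constant $\mathrm{Im}(\bar yy')$ equals both $a|y(+\infty)|^2$ and $-a|y(-\infty)|^2$. Both amplitudes vanish, so $y=0$.
- If $a=0$, then $|y|^2$ is convex and bounded, hence constant, and the equation gives $y=0$.

Along the sequence, Eq. (12) now gives $\|y\|_\infty\le|y(0)|+\int|x||f|\,dx\to0$. This contradicts $\|w\|_\infty=1$. ∎

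### C. Influence of the higher-order nonlinearities

Only the pole $\kappa$ remains. At $p=2$ it is exponentially small in $1/\delta$, as Eq. (15) will show, so we do not expand in $\delta$. We show instead that it can vanish for only one value of $p$.

**Lemma 3.** *For small $\delta>0$ and $2\le p\le8/3$, the pole $\kappa$ has the sign of $20-9p$.*

*Proof.* Throughout, $\zeta=\lambda=c=0$ and all scalar unknowns are real. Solve $\mathrm P(s)$ with $h=-G_0(is^3)$. This gives an outgoing $\tilde y$ with

$$-\mathcal L\tilde y=\tilde\alpha\phi_1+\tilde ms-is^3 .$$

By Eq. (6), $-\mathcal L(-\chi/2)=\phi_2-\delta\phi_1+\delta(20-9p)is^3$. Therefore $-\chi/2+\delta(20-9p)\tilde y$ solves the problem that defines $m(0)$, and

$$m(0)=\delta(20-9p)\,\tilde m. \tag{13}$$

We prove that $\tilde m$ never vanishes, and then find its sign at $p=2$.

*Step 1: decaying solutions.* We claim the following.

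(i) If $a,b$ are real and $F'y=as^3+bD(s^3)$ has an exponentially decaying solution, then $a=b=0$.

(ii) The adjoint equation $F'^\dagger y=0$ has no nonzero decaying solution.

In both cases write $y=u+iv$ and regard $(u,v)/s$ as a function of $T$. It satisfies a linear system with polynomial coefficients whose only finite singular points are $T=\pm1$.

At $x=\pm\infty$ the only decaying free exponential is $e^{-|x|}$, and the source is $O(e^{-3|x|})$. Frobenius' method therefore expresses a decaying solution as $e^{-|x|}$ times a convergent power series in $e^{-2|x|}$. So $(u,v)/s$ is holomorphic at $T=\pm1$, and hence entire.

The point $T=\infty$ corresponds to $x=i\pi/2$, which is a regular singular point. The entire function thus has polynomial growth and is a polynomial. If $y\neq0$, the pair $(u,v)$ has a pole of some order $r\ge1$ at $i\pi/2$.

Put $\varsigma=x-i\pi/2$, so that $s^2\sim-\varsigma^{-2}$. The most singular terms of $F'/\delta$ do not couple $u$ and $v$. They send $\varsigma^j$ to $I_\pm(j)\varsigma^{j-4}$, with the upper sign for $u$, where

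$$\begin{aligned}I_+(j)&=(j+2)\big[(j-5)(j^2-3j+12)-3p(j-7)\big],\\ I_-(j)&=(j+1)\big[(j-4)(j^2-3j+6)-p(j-6)\big].\end{aligned} \tag{14}$$

For the adjoint, $I_\pm(j)$ is replaced by $I_\pm(3-j)$. When $2\le p\le8/3$, both square brackets are negative for integers $j\le-1$ and positive for integers $j\ge4$. In particular $I_\pm(3+r)\ne0$, which proves (ii).

In case (i) the source has a pole of order at most $4$, so the terms of order $r+4$ must cancel. Either $r=2$ and the leading pole is in $u$ alone, or $r=1$ and it is in $v$ alone. Subtracting a multiple of $\phi_2$ and then one of $\phi_1$ leaves zero. Thus $F'y=0$, which proves (i).

*Step 2: bounded solutions.* The real solution space of $F'y=0$ has dimension 8. The subspaces $E_\pm$ of solutions bounded at $\pm\infty$ have dimension 6.

Under the constant, nondegenerate Lagrange pairing, the annihilator of $E_\pm$ consists of the adjoint solutions that decay at $\pm\infty$. By (ii), $E_++E_-$ is the whole space. So the solutions bounded on $\mathbb R$ form a space of dimension 4.

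The reflection $Ry(x)=\bar y(-x)$ commutes with $F'$ and exchanges $E_+$ and $E_-$. The solutions with $Ry=y$ form a space of dimension 4. It meets $E_+$ in dimension at least 2, and these solutions are bounded. The bounded solutions with $Ry=-y$ therefore have dimension at most 2. They are spanned by $\phi_1$ and $\phi_2$.

*Step 3: $\tilde m\neq0$.* Suppose $\tilde m=0$. Then $F'\tilde y=\tilde\alpha s-s^3$, and the right side is invariant under $R$. By Step 2, $\tilde y-R\tilde y$ is a combination of $\phi_1$ and $\phi_2$, so it decays.

By Eq. (8), this difference is asymptotic to $c_+-\bar c_-e^{-ix/\delta}$ at $+\infty$. Hence $c_\pm=0$, and $\tilde y$ decays exponentially.

Choose real $c_1,c_2$ with $c_1=-\delta c_2$ and $2\delta c_1-2c_2=\tilde\alpha$. By Eq. (6),

$$F'(\tilde y-c_1\chi-c_2\,ixs)=\big[-1+2\delta(20-9p)c_1-4c_2\big]s^3-\delta(8-2p)c_2D(s^3).$$

By (i), both coefficients vanish. The second gives $c_2=c_1=0$, and the first then equals $-1$. This is a contradiction.

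*Step 4: the sign at $p=2$.* Here $F'=D(1+\delta D)H$, with $Hy=L_+u+iL_-v$. Let $y$ be the solution that defines $m=m(0)$, and put $Y=Hy$. Then $\langle Y,\phi_j\rangle=0$, $Y$ has the form (8), and

$$(1+\delta D)Y'=\alpha_1is+s'+ms .$$

Integrate from $-\infty$, where $(1+\delta D)Y$ tends to zero, and pair with $is$. Since $(1+\delta D)is=\phi_1+\delta\phi_2$, we obtain $\alpha_1=0$.

As $Y'\to0$ at $+\infty$, its Fourier transform is $(ik+m)\hat s/(1+\delta k+i0)$, where $\hat s(k)=\pi\operatorname{sech}(\pi k/2)$. The condition $\langle Y',s\rangle=-\langle Y,\phi_2\rangle=0$ becomes

$$m\;\mathrm{p.v.}\!\int\frac{\hat s(k)^2}{1+\delta k}\,dk=\frac{\pi}{\delta^2}\,\hat s(1/\delta)^2. \tag{15}$$

The integral tends to $4\pi$ as $\delta\to0$, so $m>0$. Thus $\tilde m>0$ at $p=2$. By continuity and Step 3, $\tilde m>0$ throughout $[2,8/3]$. Equations (11) and (13) complete the proof. ∎

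### D. Balanced soliton propagation in the presence of loss

Fix $p$ and $\delta$ as in the Theorem. Constants may now depend on them.

**Existence.** The profile must satisfy $F(\Phi)+(\lambda-cD-i\varepsilon)\Phi=0$. With $\Phi=s+y$, this is

$$y-K_\varepsilon y-G_\varepsilon(-\lambda\phi_1+c\phi_2)=G_\varepsilon\big(Q(y)-\varepsilon s\big). \tag{16}$$

Here $Q=iN(D)Q_3+iqQ_5$ collects the nonlinear terms, and $|Q_j|\le C(s|y|^2+|y|^3)$ for $|y|\le1$.

Since $m(0)\ne0$, the problem $\mathrm P(\phi_2)$ at $\zeta=\varepsilon$ has a uniformly bounded inverse for small $\varepsilon,\lambda,c$. The two nearly real roots in Eq. (7) are simple, with imaginary parts of order $\varepsilon$. The kernels of $D^jG_\varepsilon$, $j\le3$, are therefore bounded by $Ce^{-2\nu\varepsilon|x|}$ for some $\nu>0$.

Consider the closed convex set

$$|y|\le M\varepsilon e^{-\nu\varepsilon|x|},\qquad|\lambda|,|c|\le M\varepsilon$$

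in $C_0(\mathbb R)\times\mathbb R^2$, with $M\ge1$. On it, $\int e^{\nu\varepsilon|x|}|Q_j|\,dx\le CM^3\varepsilon^2$.

Solve $\mathrm P(\phi_2)$ with $h$ equal to the right side of Eq. (16), and call the solution $(y^\sharp,\alpha_1,\alpha_2)$. Once $M^3\varepsilon\le1$, we have $\|y^\sharp\|_X+|\alpha|\le C\varepsilon$. Equation (9) improves this to

$$|y^\sharp|+|\partial_xy^\sharp|\le C\varepsilon e^{-\nu\varepsilon|x|},$$

with $C$ independent of $M$.

For large $M$ and small $\varepsilon$, the map $(y,\lambda,c)\mapsto(y^\sharp,-\alpha_1,\alpha_2)$ is thus a continuous compact map of the set into itself. Schauder's theorem gives a solution satisfying Eq. (10). Differentiating Eq. (16) gives the same kind of bound for each derivative of $y$.

**Spectrum.** Let $\mathcal M$ be the linearization about $\Phi$ in its own frame. It annihilates $\psi_1=i\Phi$ and $\psi_2=\Phi'$. The terms containing $\Phi$ are relatively compact, so $\mu-\mathcal M:H^4\to L^2$ is Fredholm of index zero for $\mathrm{Re}\,\mu>-\varepsilon$.

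If $p<20/9$, then $\kappa>0$. Let $(y_\kappa,\alpha)$ be a nonzero solution of the homogeneous problem $\mathrm P(\phi_2)$ at $\zeta=\kappa$, $\lambda=c=0$. Then $\kappa y_\kappa-\alpha_1\phi_1-\alpha_2\phi_2$ is an eigenfunction of $\mathcal L$ with eigenvalue $\kappa$. As $\varepsilon\to0$, $\mathcal M\to\mathcal L$ in norm from $H^4$ to $L^2$, so this isolated eigenvalue persists. This proves part (b).

Now let $p>20/9$. Take $\mathrm{Re}\,\mu\ge-3\varepsilon/4$ and put $\zeta=\mu+\varepsilon$. The eigenvalue equation is $w=(K_\zeta+K')w$, where $K'$ accounts for replacing $s$ by $\Phi$ in $W$. By Eq. (10), the potentials in $K'$ have $L^1$ norm $O(\varepsilon)$.

Since $\mathrm{Re}\,\zeta\ge\varepsilon/4$, each root in Eq. (7) is at distance at least $C^{-1}\sqrt\varepsilon$ from $k_*$. Hence $\|K'\|\le C\sqrt\varepsilon$ on $L^\infty$. Lemma 2 then excludes eigenvalues with $|\zeta|\ge\rho$.

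For $|\zeta|\le\rho$, the kernels are uniformly bounded and $\|K'\|\le C\varepsilon$. We claim that, for $w\in H^4$,

$$(\mu-\mathcal M)w=\alpha_1\psi_1+\alpha_2\psi_2,\quad\langle w,\phi_1\rangle=\langle w,\phi_2\rangle=0\quad\Longrightarrow\quad w=0,\ \alpha=0. \tag{17}$$

The differences $\psi_j-\phi_j$ are $iy$ and $y'$. They have long tails, and we need two bounds:

$$\|G_\zeta(\psi_j-\phi_j)\|_\infty\le C,\qquad\|G_\zeta(\psi_j-\phi_j)\|_X\le C\varepsilon. \tag{18}$$

The first holds because $\|y\|_{L^1}+\|y'\|_{L^1}\le C$.

For the second, Eqs. (10) and (16) give $y=G_\varepsilon(N(D)f_1+f_2)$ with $\int(1+|x|)|f_j|\,dx\le C\varepsilon$. We also have $G_\zeta G_\varepsilon=(G_\varepsilon-G_\zeta)/(\zeta-\varepsilon)$. By Eq. (7), the kernel of $D^j$ times this difference quotient is $O(1+|x|)$ for $j\le3$. Hence $|G_\zeta y|+|G_\zeta y'|\le C\varepsilon(1+|x|)$, as required.

Since $\kappa<0$, the problem $\mathrm P(\phi_2)$ has a uniformly bounded inverse on the closed right half of the disc. The equation in (17) is this problem with

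$$h=K'w+\sum_j\alpha_jG_\zeta(\psi_j-\phi_j).$$

The inverse bound, and then the integral equation itself, give

$$\|w\|_X+|\alpha|\le C\varepsilon(\|w\|_\infty+|\alpha|),\qquad\|w\|_\infty\le C(\|w\|_X+|\alpha|)+C\varepsilon\|w\|_\infty .$$

For small $\varepsilon$ these imply (17).

Every function is a combination of $\psi_1,\psi_2$ plus a function orthogonal to $\phi_1,\phi_2$. Thus (17) shows that the only spectrum of $\mathcal M$ in $\mathrm{Re}\,\mu\ge-3\varepsilon/4$ is the semisimple double eigenvalue $0$. Let $\Pi$ be its spectral projection.

**Nonlinear stability.** We now fix $\varepsilon$ as well. The SOND term loses two derivatives, so we first construct the flow, using the smoothing effect of FOD [15].

Let $Y^{\sigma,b}$ have the norm $\|\langle k\rangle^\sigma\langle\tau+\tilde d(k)\rangle^b\hat w(k,\tau)\|_{L^2}$, where $\langle k\rangle=(1+k^2)^{1/2}$. Take $b=11/20$ and $b'=2b/3$.

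The integral $\int\langle k\rangle^3\langle\tau+\tilde d(k)\rangle^{-2b}dk$ is bounded uniformly in $\tau$. The Cauchy–Schwarz inequality therefore gives $\|\langle D\rangle^{3/2}w\|_{L^\infty_xL^2_Z}\le C\|w\|_{Y^{0,b}}$. Interpolation with $Y^{0,0}=L^2$ gives the first of the estimates

$$\|\langle D\rangle w\|_{L^6_xL^2_Z}\le C\|w\|_{Y^{0,b'}},\qquad\|w\|_{L^r_xL^\infty_Z}\le C\|w\|_{Y^{4,b}}\quad(2\le r\le\infty).$$

The second follows from Sobolev's inequality and $\langle\tau\rangle\le C\langle\tau+\tilde d(k)\rangle\langle k\rangle^4$.

Test $\langle D\rangle^4N(D)(w_1\bar w_2w_3)$ against a function in $Y^{0,b'}$. Place one derivative on the test function and five on the factor of highest frequency. Hölder's inequality with exponents $6,6,3,3$ in $x$ gives

$$\|N(D)(w_1\bar w_2w_3)\|_{Y^{4,-b'}}\le C\prod_j\|w_j\|_{Y^{4,b}}.$$

The quintic term is treated in the same way, with two more factors in $L^\infty$.

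Since $b>1/2$ and $b+b'<1$, the Duhamel operator on an interval of length $Z_0\le1$ maps $Y^{4,-b'}$ to $Y^{4,b}$ with norm $O(Z_0^{1-b-b'})$ [16]. The contraction principle gives a local flow on $H^4$ that is smooth in the input. For each fixed distance the flow is defined near $\Phi$, and its derivative at $\Phi$ is the strongly continuous semigroup $e^{Z\mathcal M}$.

Next we bound the resolvent for large $|\mu|$ in $\mathrm{Re}\,\mu\ge-3\varepsilon/4$. By Eq. (7), $\|K_\zeta+K'\|\to0$ on $L^\infty$ as $|\zeta|\to\infty$. Also

$$B_j:=\int\frac{\langle k\rangle^{2j}\,dk}{|\zeta+i\tilde d(k)|^2}\le C|\zeta|^{(2j-3)/4},\qquad j=0,2.$$

If $(\mu-\mathcal M)w=f$, it follows that

$$\|w\|_\infty\le CB_0^{1/2}\|f\|_2,\qquad\|w\|_2\le C\|f\|_2+CB_2^{1/2}\|w\|_\infty\le C\|f\|_2.$$

The bound carries over to $H^4$, whose norm is equivalent to the graph norm of $\mathcal M$.

The Gearhart–Prüss theorem [17] states that a strongly continuous semigroup on a Hilbert space is $O(e^{-aZ})$ if its generator has a uniformly bounded resolvent on $\mathrm{Re}\,\mu\ge-a$. Applied on the kernel of $\Pi$, it gives

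$$\|e^{Z\mathcal M}(1-\Pi)\|_{H^4\to H^4}\le Ce^{-3\varepsilon Z/4}.$$

Choose $Z_1$ so that this norm is at most $\tfrac12e^{-\varepsilon Z_1/2}$ at $Z=Z_1$. By the implicit function theorem, a shift of phase and position brings any nearby input to the form $\Phi+w$ with $\Pi w=0$. After distance $Z_1$ it becomes $\Phi+e^{Z_1\mathcal M}w+O(\|w\|^2)$.

A further shift of size $O(\|w\|^2)$ restores the condition $\Pi w=0$. For small $w$, the new remainder has norm at most $e^{-\varepsilon Z_1/2}\|w\|$. Iterating, the solution is global and the shifts have a geometrically convergent sum. This proves Eq. (2) with $\nu_0=\varepsilon/(2\ell)=|g_l|/2$.

**Openness.** A small change of the six coefficients of Eq. (1) gives an equation of the form (5) with nearby $d,N,q,\varepsilon$. Consider the profile equation as an equation for $(y,\lambda,c)$, with $y\in H^4$ orthogonal to $\phi_1,\phi_2$. By (17) at $\mu=0$, its derivative is invertible. The implicit function theorem gives a nearby profile. It decays exponentially because $\varepsilon+i\tilde d$ has no real zero.

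The linearization varies continuously as an operator from $H^4$ to $L^2$, and the bounds for large $|\mu|$ are locally uniform in the coefficients. The spectrum in the half-plane considered above therefore still has total multiplicity two. It is accounted for by the two symmetry modes. The nonlinear argument applies unchanged, which completes the proof of part (a). ∎

## IV. Conclusion

The interplay of higher-order effects proposed in Ref. [12] does produce stable dissipative solitons, and they are exponential attractors on an open set of media. Net linear loss and nonzero SOND are both necessary. In the family (4), with $2\le p<8/3$ and weak FOD and loss, the soliton is unstable for $p<20/9$ and exponentially stable for $p>20/9$. To leading order, the stable range is

$$\frac5{18}<\frac{\sigma_2\beta_3}{\sigma_1\beta_4}<\frac13,$$

with the defocusing QN specified in Eq. (4).

The result has three limits. First, the proof gives no numerical value for the admissible loss, and Eq. (15) suggests that it is very small when FOD is weak. Second, the pulse keeps its shape but moves uniformly in retarded time, with $c_0\approx2/3$, so we do not claim zero temporal shift. Third, the compensating gain is the last term of Eq. (3), which is a property of the envelope model. A physical medium would need an energy source behind that term.
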